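\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{note}[theorem]{Note}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tk}{\tilde\kappa}
\newcommand{\hm}{\hat{\boldsymbol m}}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\gc}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\gm}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}^{\prime}}
\newcommand{\Proof}{\noindent{\it Proof: }}
\newcommand{\cqfd}{\hfill$\Box$\medskip}

\title{On the fermionic forms of Forrester-Baxter models:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Foda and Welsh gave two fermionic expressions for the finitised Virasoro
character $\chi^{p,p'}_{a,b,c}(L)$ when each of $a$ and $b$ is a Takahashi
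length or the reflection of one. The first involves classical Gaussian
polynomials and a character of a smaller model. The second, due to Berkovich,
McCoy and Schilling, involves modified Gaussian polynomials. We derive both, in
all cases and with their normalising constants, from Pascal's rule and the
$q$-Pfaff-Saalsch\"utz sum.

The main point is to use the modified Gaussians on the bosonic side as well.
The Burge transform then has no exceptional cases, and the second expression
results from iterating a single identity along the Euclidean algorithm. The
terms with a negative upper entry add up to the smaller character, which gives
the first expression.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

\subsection{Motivation}

The weighted paths of Forrester and Baxter \cite{fb} have generating functions
$\chi^{p,p'}_{a,b,c}(L)$ which are polynomial analogues of the characters of
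the minimal models $M(p,p')$. An alternating-sign, or {\it bosonic}, formula
for these polynomials is easy to establish. The {\it fermionic} formulae lie
deeper. They are multiple sums governed by the continued fraction of $p'/p$,
and they generalise the sum sides of the Rogers-Ramanujan identities.

For general $p$ and $p'$, such formulae were stated by Berkovich and McCoy
\cite{bm}. They were proved and extended by Berkovich, McCoy and Schilling
\cite{bms}, who used telescopic expansions to verify a large system of
recurrences. Foda and Welsh \cite{fw}, building on \cite{flpw}, obtained the
two theorems that concern us by dilating paths, inserting and moving particles,
and keeping track of the heights that a path attains. Welsh \cite{welsh}
carried that method to arbitrary $a$ and $b$, which we do not consider.

A shorter route is known in special cases. Foda, Lee and Welsh \cite{flw}
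iterated the symmetric form of a transform of Burge \cite{burge} along the
continued fraction, and Warnaar \cite{warnaar} applied the same idea to other
initial identities. To treat the two ends of a path independently one needs the
asymmetric form. With classical Gaussians that form is false for certain ranges
of the parameters, as Schilling and Warnaar \cite{sw} point out.

We follow this second route to the whole of Theorems 8.1 and 8.2 of \cite{fw}.
The transform and its iteration are thus borrowed from \cite{burge,flw}.
Modified Gaussians come from \cite{bms}, and were used in \cite{sw} to avoid
exceptions in a related summation. What we add is a bosonic function built from
modified Gaussians, on which the transform and the change of an endpoint both
act without exceptions. The induction then has one step, valid on both sides of
$p'=2p$, and requires no combinatorics of paths and no inversion of $q$.

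\subsection{Overview of content of paper}

Section \ref{PathSec} recalls the paths and proves their bosonic formula.
Section \ref{DoubleSec} introduces a doubly bounded version $G$ of that
formula, and uses Pascal's rule to move its endpoints and to evaluate it in the
smallest case. Section \ref{BurgeSec} gives the Burge transform for $G$, and
Section \ref{ModelSec} describes the Takahashi lengths in terms of the two
matrices that appear in that transform. The results, Theorems \ref{Thm1} and
\ref{Thm2}, are stated and proved in Section \ref{FermSec}.

We take $0<q<1$ and write $(z)_n=\prod_{i=0}^{n-1}(1-zq^i)$. All congruences
are modulo $2$, and $\theta(\cdot)$ is $1$ or $0$ according as its argument is
true or false. The modified Gaussian is
\[
\gm{N}{k}=\frac{(q^{N-k+1})_k}{(q)_k}\qquad(N\in\Z,\ k\in\Z_{\ge0}),
\]
and is zero if $k<0$ or if either entry is not an integer. The classical
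Gaussian $\gc Nk$ agrees with it for $N\ge0$ and is zero for $N<0$. For
$N\ge0$, both are invariant under $k\mapsto N-k$ and vanish for $k>N$. Pascal's
rules
\begin{equation}\label{Pascal}
\gm{N+1}{k}=\gm Nk+q^{N+1-k}\gm N{k-1}=q^k\gm Nk+\gm N{k-1}
\end{equation}
hold for {\it all} $N$ and $k$. The only other identity that we quote is the
$q$-Pfaff-Saalsch\"utz sum \cite[(II.12)]{gr}: for $i\in\Z_{\ge0}$,
\begin{equation}\label{Saal}
\sum_{s=0}^i\frac{(q^{-i})_s(\mu)_s(\nu)_s\,q^s}
{(q)_s(\rho)_s(\mu\nu q^{1-i}/\rho)_s}
=\frac{(\rho/\mu)_i(\rho/\nu)_i}{(\rho)_i(\rho/\mu\nu)_i}.
\end{equation}

\section{Paths}\label{PathSec}

\subsection{Paths and their weights}

Fix co-prime integers $0<p<p'$, heights $1\le a,b,c<p'$ with $c=b\pm1$, and
$L\ge0$ with $L\equiv b-a$. A path is a sequence $a=h_0,h_1,\ldots,h_L=b$ in
$\{1,\ldots,p'-1\}$ with steps $\pm1$. We set $h_{L+1}=c$.

In the $(p,p')$-model, the band between heights $h$ and $h+1$ is {\it even} if
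$\lfloor hp/p'\rfloor=\lfloor(h+1)p/p'\rfloor$, and {\it odd} otherwise. For
$1\le i\le L$, the $i$th vertex is {\it scoring} if either
$h_{i+1}\ne h_{i-1}$ and the step leaving it lies in an odd band, or
$h_{i+1}=h_{i-1}$ and that step lies in an even band. A scoring vertex has
weight $\frac12(i+a-h_i)$ if it is entered from below, and $\frac12(i-a+h_i)$
if it is entered from above. Other vertices have weight $0$. The weight
$wt(h)$ is the sum of the vertex weights, and
$\chi^{p,p'}_{a,b,c}(L)=\sum_hq^{wt(h)}$, as in \cite{fw}.

\subsection{Bosonic generating function}

For integers $b$ and $r$, define
\[
\Phi^{p,p'}_{a,b;r}(L)=\sum_{\lambda\in\Z}\left(
q^{\lambda^2pp'+\lambda(p'r-pa)}\gc{L}{\frac{L+a-b}2-p'\lambda}
-q^{(\lambda p+r)(\lambda p'+a)}\gc{L}{\frac{L-a-b}2-p'\lambda}\right).
\]
The next result goes back to \cite{fb}. We include the usual proof.

\begin{lemma}\label{BoseLem}
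$\chi^{p,p'}_{a,b,c}(L)=\Phi^{p,p'}_{a,b;r}(L)$, where
\begin{equation}\label{rDef}
r=\lfloor pc/p'\rfloor+(b-c+1)/2.
\end{equation}
\end{lemma}

\Proof We suppress $p,p',a$ and put $f=\lfloor pb/p'\rfloor$. Exactly one of
the two ways of entering the last vertex makes it scoring. By (\ref{rDef}),
$r=f+1$ if this is entry from below, and $r=f$ if it is entry from above. Also,
(\ref{rDef}) assigns the values $f$ and $f+1$ to the pairs $(b-1,b)$ and
$(b+1,b)$ respectively. On removing the last step, induction on $L$ therefore
requires
\begin{align*}
\Phi_{b;f+1}(L)&=q^{\frac12(L+a-b)}\Phi_{b-1;f}(L-1)+\Phi_{b+1;f+1}(L-1),\\
\Phi_{b;f}(L)&=\Phi_{b-1;f}(L-1)+q^{\frac12(L-a+b)}\Phi_{b+1;f+1}(L-1),
\end{align*}
together with $\Phi_{0;0}=\Phi_{p';p}=0$ and $\Phi_{b;r}(0)=\delta_{a,b}$. The
recurrences are (\ref{Pascal}) applied to each Gaussian. The boundary values
follow on replacing $\lambda$ by $-\lambda$, respectively $-\lambda-1$, in the
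negative terms. The initial value is clear.
\cqfd

\section{Doubly bounded functions}\label{DoubleSec}

\subsection{Definition}

For $\ell,m\in\Z$ and $V=(x,y)\in\Z^2$, let
\[
K(\ell,m;V)=\gm{\frac12(\ell+x-y)}{\frac12(m-y)}
            \gm{\frac12(\ell-x+y)}{\frac12(m+y)}.
\]
This is even in $V$, and vanishes unless $m\ge|y|$. For $P,A,B\in\Z^2$ with
$0<P_1<P_2$, define the finite sum
\begin{equation}\label{GDef}
\begin{split}
G^P_{A,B}(\ell,m)=q^{\frac14(B_1-A_1)(B_2-A_2)}\sum_{\lambda\in\Z}\Bigl(
&q^{\lambda^2P_1P_2+\lambda(P_2B_1-P_1A_2)}K(\ell,m;2\lambda P+B-A)\\
&-q^{(\lambda P_1+B_1)(\lambda P_2+A_2)}K(\ell,m;2\lambda P+B+A)\Bigr).
\end{split}
\end{equation}
Apart from notation and normalisation, this is Burge's polynomial
\cite{burge} with its Gaussians modified. Replacing $\lambda$ by $-\lambda$ in
the positive terms and by $-\lambda-1$ in the negative terms gives
\begin{equation}\label{Reflect}
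G^P_{P-A,P-B}=G^P_{A,B}.
\end{equation}
As $\ell\to\infty$, the sum $K(\ell,L;V)+K(\ell+1,L;V)$ tends to
$\gc{L}{(L-y)/2}/(q)_L$. Hence, if $P=(p,p')$, $A=(s,a)$ and $B=(r,b)$, then
\begin{equation}\label{Limit}
\lim_{\ell\to\infty}\Bigl(G^P_{A,B}(\ell,L)+G^P_{A,B}(\ell+1,L)\Bigr)
=q^{\frac14(r-s)(b-a)}\,\frac{\Phi^{p,p'}_{a,b;r}(L)}{(q)_L}.
\end{equation}

\subsection{Shifting an endpoint}

Let $u,\Delta\in\{0,\pm1\}$. We call $A'=A+\Delta(1,0)$ a
{\it $(u,\Delta)$-shift} of $A$, relative to $P$, in each of the following
cases:
\begin{itemize}
\item $u=\Delta=0$;
\item $u=-\Delta$ and $\{A,A'\}=\{(0,1),(1,1)\}$;
\item $u=\Delta$ and $\{P-A,P-A'\}=\{(0,1),(1,1)\}$.
\end{itemize}
The next lemma plays the part of the extension and truncation of paths in
\cite{fw}. An identity between partition pairs serves a similar purpose in
\cite{flw}.

\begin{lemma}\label{ShiftLem}
Let $\alpha=B_2-A_2$. Then, for all $\ell,m\in\Z$,
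\[
G^P_{A,B}(\ell,m)=
\begin{cases}
q^{\frac14\Delta\alpha}\,G^P_{A',B}(\ell+u,m)
 &\text{if $A'$ is a $(u,\Delta)$-shift of $A$;}\\[1mm]
q^{\frac14\Delta\alpha-\frac12um}\,G^P_{A,B'}(\ell+u,m)
 &\text{if $B'$ is a $(u,\Delta)$-shift of $B$.}
\end{cases}
\]
\end{lemma}

\Proof By (\ref{Reflect}), and since a shift may be reversed, we need only
treat the shift from $(1,1)$ to $(0,1)$, for which $u=1$ and $\Delta=-1$. Given
$W=(x,y)$, put $I_\pm=\frac12(\ell\mp x\pm y)$ and $i_\pm=\frac12(m+1\pm y)$,
and let
\begin{align*}
X_\pm&=K(\ell+1,m;W\pm(0,1))=\gm{I_\pm+1}{i_\pm}\gm{I_\mp}{i_\mp-1},\\
Y_\pm&=K(\ell,m;W\pm(1,1))=\gm{I_\pm}{i_\pm}\gm{I_\mp}{i_\mp-1}.
\end{align*}
With $Z=\gm{I_-}{i_--1}\gm{I_+}{i_+-1}$, the rules (\ref{Pascal}) read
$X_\pm=Y_\pm+q^{\frac12(\ell-m+1\mp x)}Z=q^{i_\pm}Y_\pm+Z$. Eliminating $Z$
gives
\begin{equation}\label{XY}
X_--q^xX_+=Y_--q^xY_+,\qquad X_+-X_-=q^{i_+}(Y_+-q^{-y}Y_-).
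\end{equation}

Let $e_\lambda=\lambda^2P_1P_2+\lambda(P_2B_1-P_1A_2)$. With $W=2\lambda P+B$,
the summand of (\ref{GDef}) is
\[
q^{e_\lambda}\bigl(K(\ell,m;W-A)-q^{xA_2}K(\ell,m;W+A)\bigr).
\]
By the first relation in (\ref{XY}), it has the same value for $A=(1,1)$ at
$\ell$ as for $A=(0,1)$ at $\ell+1$. The prefactor in (\ref{GDef}) supplies the
required $q^{-\alpha/4}$.

To shift $B$, first replace $\lambda$ by $-\lambda$ in the negative terms. With
$W=2\lambda P-A$, the summand is then
\[
q^{e_\lambda}\bigl(K(\ell,m;W+B)-q^{-yB_1}K(\ell,m;W-B)\bigr).
\]
Here $i_+=\lambda P_2+\frac12(m+\alpha)$. By the second relation in (\ref{XY}),
the value for $B=(1,1)$ at $\ell$ is $q^{-(m+\alpha)/2}$ times the value for
$B=(0,1)$ at $\ell+1$. The prefactor supplies a further $q^{\alpha/4}$.
\cqfd

\subsection{A seed}

\begin{lemma}\label{SeedLem}
If $A,B\in\{(0,1),(1,1)\}$ then
$G^{(1,2)}_{A,B}(\ell,m)=\delta_{m,0}\,\theta(\ell\equiv B_1-A_1)$.
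\end{lemma}

\Proof Let $H=G^{(1,2)}_{(0,1),(0,1)}$. By Lemma \ref{ShiftLem} and
(\ref{Reflect}),
\[
H(\ell+1,m)=G^{(1,2)}_{(1,1),(0,1)}(\ell,m)
=G^{(1,2)}_{(0,1),(1,1)}(\ell,m)=q^{-m/2}H(\ell+1,m).
\]
So $H$ vanishes for $m\ne0$, and by Lemma \ref{ShiftLem} so do the other three
functions. For $m=0$, only vectors with second component $0$ contribute to
(\ref{GDef}). This leaves the single term $K(\ell,0;(B_1-A_1,0))$.
\cqfd

\section{The Burge transform}\label{BurgeSec}

Define linear maps $S(x,y)=(x,x+y)$ and $T(x,y)=(y,x+y)$, of determinants $1$
and $-1$. For $V=(x,y)$, write $\tilde K(\ell,m;V)=q^{xy/4}K(\ell,m;V)$.

\begin{lemma}\label{KernelLem}
For all $\ell\in\Z$, $m\ge0$ and $V\in\Z^2$,
\begin{align}
\tilde K(\ell,m;SV)&=\sum_{k\ge0}q^{\frac14(m-k)^2}
 \gm{\frac12(\ell+k)}{m}\tilde K(m,k;V),\label{KS}\\
\tilde K(\ell,m;TV)&=\sum_{k\ge0}q^{\frac14k^2}
 \gm{\frac12(\ell+m-k)}{m}\tilde K(m,k;V).\label{KT}
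\end{align}
\end{lemma}

\Proof We claim that, for all integers $N,v,i,j$ with $i+j=m\ge0$,
\begin{equation}\label{Saal2}
\gm{N+v+i}{i}\gm{N+j}{j}
=\sum_{s}q^{s(s+v)}\gm{i+v}{i-s}\gm{j-v}{s}\gm{N+m-s}{m}.
\end{equation}
Both sides vanish if $i<0$. If $i\ge0$, both are Laurent polynomials in $q^N$
and $q^v$, which we may treat as indeterminates. The right side is then
$\gm{i+v}{i}\gm{N+m}{m}$ times the sum (\ref{Saal}) with $\mu=q^{v-j}$,
$\nu=q^{-N}$ and $\rho=q^{v+1}$. It therefore equals
\[
\gm{N+v+i}{i}\,\frac{(q^{N+1})_m\,(q^{j+1})_i}{(q^{N+j+1})_i\,(q)_m}.
\]
The last fraction is $\gm{N+j}{j}$ if $j\ge0$, and is $0$ if $-i\le j<0$. This
proves (\ref{Saal2}).

Since $K$ is even in $V=(x,y)$, we may assume $x\le y$. Then
$\frac12(m-x+y)\ge0$, so a Gaussian with this upper entry may have its lower
entry complemented. Put $i=\frac12(m-x-y)$ and $j=\frac12(m+x+y)$. Now
(\ref{KS}) is (\ref{Saal2}) with
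\[
v=x,\qquad N=\tfrac12(\ell-m-x),\qquad s=\tfrac12(m-k-x),
\]
after complementing in $\gm{j-v}{s}$. Likewise (\ref{KT}) is (\ref{Saal2}) with
\[
v=y,\qquad N=\tfrac12(\ell-m-y),\qquad s=\tfrac12(k-y),
\]
after complementing in $\gm{i+v}{i-s}$. In either case, if $i$ or $N$ is not an
integer then both sides of the asserted identity are zero.
\cqfd

\begin{corollary}\label{BurgeCor}
For $0<P_1<P_2$, $\ell\in\Z$ and $m\ge0$,
\begin{align*}
G^{SP}_{SA,SB}(\ell,m)&=\sum_{k\ge0}q^{\frac14(m-k)^2}
 \gm{\frac12(\ell+k)}{m}G^P_{A,B}(m,k),\\
G^{TP}_{TA,TB}(\ell,m)&=\sum_{k\ge0}q^{\frac14k^2}
 \gm{\frac12(\ell+m-k)}{m}G^P_{B,A}(m,k).
\end{align*}
\end{corollary}

\Proof With $\det(V,W)=V_1W_2-V_2W_1$, expanding the exponents shows that
(\ref{GDef}) is
\begin{align*}
G^P_{A,B}(\ell,m)=\sum_{\lambda\in\Z}\Bigl(
&q^{\frac\lambda2\det(A+B,P)}\tilde K(\ell,m;2\lambda P+B-A)\\
&-q^{\frac\lambda2\det(B-A,P)+\frac12\det(B,A)}
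 \tilde K(\ell,m;2\lambda P+B+A)\Bigr).
\end{align*}
Apply Lemma \ref{KernelLem} to each term. The map $S$ preserves the
determinants. The map $T$ changes their signs, which has the effect of
exchanging $A$ and $B$ once $\lambda$ is replaced by $-\lambda$ in the positive
terms.

The double sums over $\lambda$ and $k$ are finite. Indeed, if $x\le y$ then
$K(m,k;(x,y))\ne0$ forces $|y|\le k\le m-x$. For large $|\lambda|$, the vectors
$2\lambda P+B\pm A$ have, up to sign, $0<x<y$ and $x+y>m$, and so contribute
nothing.
\cqfd

\section{The structure of the $(p,p')$-model}\label{ModelSec}

\subsection{Continued fractions and Takahashi lengths}

From now on $p'\ge3$. Let $p'/p$ have continued fraction $(c_0,\ldots,c_n)$
with $c_n\ge2$. Put $t=c_0+\cdots+c_n-2$, and $t_k=c_0+\cdots+c_{k-1}-1$ for
$0\le k\le n+1$. Let
\[
J=\{t_1,\ldots,t_n\}\subset\{0,\ldots,t-1\},
\qquad \zeta(j)=\#\{i\in J:i<j\}.
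\]
Thus $\zeta(j)=k$ when $t_k<j\le t_{k+1}$, and $0\in J$ exactly when $p'<2p$.
Define $(z_{-1},y_{-1})=(1,0)$, $(z_0,y_0)=(0,1)$ and
$(z_k,y_k)=c_{k-1}(z_{k-1},y_{k-1})+(z_{k-2},y_{k-2})$, so that
$(z_{n+1},y_{n+1})=(p,p')$. For $0\le j\le t+1$ and $k=\zeta(j)$, set
\[
(\tk_j,\kappa_j)=(z_{k-1},y_{k-1})+(j-t_k)(z_k,y_k).
\]
The Takahashi lengths $\kappa_j$ increase with $j$. Moreover
$(\tk_{t_k},\kappa_{t_k})=(z_k,y_k)$ for $1\le k\le n+1$, and
$\kappa_t=p'-y_n$. We write $\T=\{\kappa_0,\ldots,\kappa_{t-1}\}$ and
$\T'=\{p'-\kappa_0,\ldots,p'-\kappa_{t-1}\}$.

Let $M_j=T$ for $j\in J$ and $M_j=S$ otherwise, and let
$N_j=M_0M_1\cdots M_{j-1}$. Both maps send $(1,1)$ to $(1,1)+(0,1)$, while
\begin{equation}\label{Basic}
S(0,1)=(0,1),\qquad T(0,1)=(1,1).
\end{equation}
Induction on $j$ therefore gives
\begin{equation}\label{Nj}
N_j(0,1)=(z_{\zeta(j)},y_{\zeta(j)}),\qquad N_j(1,1)=(\tk_j,\kappa_j)
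\qquad(0\le j\le t+1).
\end{equation}
Define vectors $P_{t-1}=(1,2)$ and $P_{j-1}=M_jP_j$ for $0\le j<t$. Each has
positive first component smaller than its second, and
$P_{-1}=N_{t+1}(1,1)=(p,p')$.

\subsection{Endpoint parameters}\label{EndSec}

Let $a\in\T\cup\T'$, and fix a representation $a=\kappa_\sigma$
({\it type $\T$}) or $a=p'-\kappa_\sigma$ ({\it type $\T'$}) with
$0\le\sigma<t$.\footnote{When $p=1$ or $p=p'-1$, a height may have both
representations, and either may be used.} Set $u_0=\Delta_0=0$ and, for
$1\le j<t$,
\[
u_j=\delta_{j,\sigma}-\theta(j\in J\text{ and }j\ge\sigma),\qquad
\Delta_j=\begin{cases}-u_j&\text{for type }\T;\\
\phantom{-}u_j&\text{for type }\T'.\end{cases}
\]
Finally, set $u_t=-\Delta_t$ equal to $0$ for type $\T$ and to $1$ for type
$\T'$.

Define $E_{t-1}=(0,1)$ and $E_{j-1}=M_jE_j+u_j(1,0)$ for $0\le j<t$. By
(\ref{Basic}), $E_j=(0,1)$ for $j\ge\sigma$. If $\sigma=0$ then
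$E_{-1}=M_0(0,1)$. If $\sigma\ge1$ then $E_{\sigma-1}=(1,1)$ and
$E_{-1}=N_\sigma(1,1)=(\tk_\sigma,\kappa_\sigma)$.

The {\it chain} of $a$ is the sequence $A_j=E_j$ for type $\T$, and
$A_j=P_j-E_j$ for type $\T'$. The preceding remarks show that
$A_{t-1}=(-\Delta_t,1)$, that $A_{-1}$ has second component $a$, and that
\begin{equation}\label{Chain}
\text{$M_jA_j$ is a $(u_j,\Delta_j)$-shift of $A_{j-1}$, relative to
$P_{j-1}$}\qquad(0\le j<t).
\end{equation}

Let $t_*$ be the least positive element of $J\cup\{t+1\}$. This is $t_1$ if
$p'>2p$, and $t_2$ if $p'<2p$. For $b$ of type $\T$, the {\it admissible}
values of $c$ are
\[
c=2\ \text{ if }b=1;\qquad c=b-1\ \text{ if }1<b\le t_*;\qquad
c=b\pm1\ \text{ otherwise.}
\]
For $b$ of type $\T'$, $c$ is admissible if $p'-c$ is admissible for $p'-b$,
taken with type $\T$.

\begin{lemma}\label{rLem}
Let $b$ have chain $B_j$, and let $c$ be admissible. Then $B_{-1}=(r,b)$, with
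$r$ given by (\ref{rDef}).
\end{lemma}

\Proof Replacing $(b,c)$ by $(p'-b,p'-c)$ replaces $r$ by $p-r$, so we may take
$b=\kappa_\sigma$. If $\sigma=0$ then $r=\lfloor2p/p'\rfloor$, which is the
first component of $M_0(0,1)$.

Let $\sigma\ge1$ and $\omega=p\kappa_\sigma-p'\tk_\sigma$. The required
equality $r=\tk_\sigma$ means that $p-p'\le\omega<p$ if $c=b-1$, and that
$-p\le\omega<p'-p$ if $c=b+1$. Write $P_j=(\xi_j,\eta_j)$. The $\eta_j$
strictly decrease, and $\{\xi_0,\eta_0\}=\{p,p'-p\}$. By (\ref{Nj}),
\[
\omega=\det\bigl(N_\sigma P_{\sigma-1},N_\sigma(1,1)\bigr)
=-(-1)^{\zeta(\sigma)}
\begin{cases}\xi_\sigma&\text{if }\sigma\in J;\\
\eta_\sigma&\text{if }\sigma\notin J.\end{cases}
\]
If $\sigma\ge t_*$ then $|\omega|<\eta_{t_*}=\xi_0=\min(p,p'-p)$, and both
values of $c$ are covered. If $\sigma<t_*$ then $b=\sigma+1\le t_*$, so
$c=b-1$. Here $|\omega|<\eta_0$, with $\omega<0$ if $p'>2p$ and $\omega>0$ if
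$p'<2p$. In both cases $p-p'<\omega<p$.
\cqfd

\section{Fermionic expressions}\label{FermSec}

\subsection{Results}

Fix $a,b\in\T\cup\T'$, an admissible $c$, and $L\ge0$ with $L\equiv b-a$. The
parameters of Section \ref{EndSec} carry a superscript $L$ for $a$ and $R$ for
$b$, and the two chains are $A_j$ and $B_j$. From here on
$u_j=u^L_j+u^R_j$ and $\bu=(u_1,\ldots,u_t)$. Let $w_j=u^R_j$ if $\zeta(j)$ is
even, and $w_j=u^L_j$ if $\zeta(j)$ is odd.\footnote{In the notation of
\cite{fw}, $(w_1,\ldots,w_{t-1})=\bu^L_\flat+\bu^R_\sharp$.}

Let $(C_{j,j-1},C_{j,j},C_{j,j+1})$ be $(-1,1,1)$ for $j\in J$ and $(-1,2,-1)$
otherwise, all other $C_{ij}$ being zero. The $t\times t$ matrices $C$ and
$\hat C$ have these entries, with columns $0,\ldots,t-1$. The rows of $C$ are
$0,\ldots,t-1$, and those of $\hat C$ are $1,\ldots,t$.

The constant $\gamma=\gamma_0$ is defined by the recursion of \cite{fw}, whose
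stages we merge. Start from $\alpha_t=\beta_t=\gamma_t=0$ and, for
$j=t,\ldots,1$, put
\begin{gather*}
x_j=\beta_j+\Delta^L_j-\Delta^R_j,\qquad
g_j=\gamma_j+2\alpha_j\Delta^R_j-x_j^2,\qquad
\alpha_{j-1}=\alpha_j+x_j,\\
(\beta_{j-1},\gamma_{j-1})=
\begin{cases}(\alpha_j,\,-\alpha_{j-1}^2-g_j)&\text{if }j-1\in J;\\
(x_j,\,g_j)&\text{otherwise.}\end{cases}
\end{gather*}

With $m_0=L$, $\hm=(m_0,\ldots,m_{t-1})$ and
$\tau_j=m_j-\frac12(\hat C\hm-\bu)_j$, define
\begin{equation}\label{FDef}
F(L)=\sum q^{\frac14\hm^{\top}C\hm-\frac14L^2
-\frac12\sum_{j=1}^{t-1}w_jm_j+\frac14\gamma}\prod_{j=1}^{t-1}\gc{\tau_j}{m_j},
\end{equation}
summed over $m_1,\ldots,m_{t-1}\ge0$ with $\hat C\hm\equiv\bu$. Define $F'(L)$
in the same way, using modified Gaussians.

\begin{theorem}\label{Thm1}
With the above notation,
\[
\chi^{p,p'}_{a,b,c}(L)=F(L)+
\begin{cases}
\chi^{z_n,y_n}_{a,b,c}(L)&\text{if }a,b<y_n;\\[1mm]
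\chi^{z_n,y_n}_{p'-a,p'-b,p'-c}(L)&\text{if }a,b>p'-y_n;\\[1mm]
0&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{Thm2}
With the above notation, $\chi^{p,p'}_{a,b,c}(L)=F'(L)$.
\end{theorem}

\begin{note}\label{ConvNote}\rm
The matrix $\hat C$ is triangular with diagonal entries $-1$, so the parity
condition reads $\hm\equiv\hat C^{-1}\bu$. In \cite{fw} it is imposed on
$m_1,\ldots,m_{t-1}$ only. The remaining condition, on $m_0$, is just
$L\equiv b-a$, because Theorem \ref{Thm2} shows that the sum is not empty when
$L=|b-a|$.

In Theorem \ref{Thm1} the third subscript of the smaller character may equal
$y_n$. The band between $y_n-1$ and $y_n$ is then given the parity that it has
in the $(p,p')$-model, as is implicit in \cite{fw}.
\end{note}

\subsection{The summand}

Set $m_t=0$. The definitions of $\hat C$ and $C$ give
\begin{equation}\label{tauEq}
2\tau_j=\begin{cases}m_{j-1}+m_j-m_{j+1}+u_j&\text{if }j\in J;\\
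m_{j-1}+m_{j+1}+u_j&\text{if }j\notin J,\end{cases}
\end{equation}
and
\begin{equation}\label{Squares}
\hm^{\top}C\hm-L^2=\sum_{j=0}^{t-1}d_j^2,\qquad
d_j=\begin{cases}m_{j+1}&\text{if }j\in J;\\
m_j-m_{j+1}&\text{if }j\notin J.\end{cases}
\end{equation}
The parity condition says that $\tau_1,\ldots,\tau_{t-1}$ are integers and that
$m_{t-1}\equiv u_t$.

\begin{lemma}\label{GammaLem}
We have $B_{j-1}-A_{j-1}=(x_j,\alpha_j)$ for $1\le j\le t$, and
$B_{-1}-A_{-1}=(\beta_0,\alpha_0)$. Moreover,
\[
\gamma=-\alpha_0\beta_0+\sum_{j=1}^{t-1}(-1)^{\zeta(j)}
\alpha_j(\Delta^L_j+\Delta^R_j).
\]
\end{lemma}

\Proof The recursion gives $(\beta_{j-1},\alpha_{j-1})=M_{j-1}(x_j,\alpha_j)$,
so the first statement follows from (\ref{Chain}) by downward induction. For
$\Gamma_j=\gamma_j+\alpha_j\beta_j$, it gives
$\Gamma_{j-1}=\pm(\Gamma_j+\alpha_j(\Delta^L_j+\Delta^R_j))$, with the minus
sign exactly when $j-1\in J$. Since $\Gamma_t=\alpha_t=0$, the second statement
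follows.
\cqfd

The next lemma shows that the sums are finite, and locates the terms in which
the two kinds of Gaussian differ.

\begin{lemma}\label{SupportLem}
In a non-zero term of $F'(L)$, we have $m_{i+1}\le m_i+2$ for $0\le i<t$. If
$\tau_j<0$ in such a term, with $1\le j<t$, then $j\in J$, $u_j=-2$, and
$m_i=0$ for all $i\ge j-1$.
\end{lemma}

\Proof For $1\le j<t$, the value $u_j$ counts those of $\sigma^L,\sigma^R$
equal to $j$ if $j\notin J$, and $-u_j$ counts those less than $j$ if $j\in J$.
Put $D_j=m_j-m_{j+1}$. If $\tau_j\ge0$ then $\tau_j\ge m_j$, which by
(\ref{tauEq}) means
\begin{equation}\label{Ineq}
D_{j-1}\ge d_j-u_j.
\end{equation}
If $j\notin J$ then $\tau_j\ge0$ automatically, and $d_j=D_j$. So, if $k$ is
the least element of $J\cup\{t\}$ exceeding $i$, then
\begin{equation}\label{Ineq2}
D_i\ge D_{k-1}-\sum_{i<l<k}u_l.
\end{equation}

We prove the second assertion by downward induction. Let $\tau_j<0$, so that
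$j\in J$, and let $k$ be the next element of $J\cup\{t\}$. If $k=t$ then
$D_{k-1}=m_{t-1}$. If $k<t$ and $\tau_k<0$ then $D_{k-1}=0$ by induction. If
$k<t$ and $\tau_k\ge0$ then $D_{k-1}\ge-u_k$ by (\ref{Ineq}). In every case
$D_{k-1}\ge0$, whence
\[
-2\ge2\tau_j=m_{j-1}+D_j+u_j
\ge m_{j-1}+D_{k-1}-\Bigl(\sum_{j<l<k}u_l-u_j\Bigr)\ge-2,
\]
because the bracket counts those of $\sigma^L,\sigma^R$ that are less than $k$
and different from $j$.

Equality therefore holds throughout. Thus $m_{j-1}=D_{k-1}=0$, both
$\sigma^L$ and $\sigma^R$ are less than $k$, and (\ref{Ineq2}) is an equality
for $j\le i<k$. The third case above would now give $D_{k-1}\ge2$, so one of
the first two holds, and $m_i=0$ for $i\ge k-1$. By (\ref{Ineq2}), the numbers
$D_j,\ldots,D_{k-1}$ are all at most $0$. Their sum is $m_j\ge0$, so they all
vanish. Hence $m_i=0$ for $i\ge j-1$, and $u_j=2\tau_j=-2$.

The same three cases now give $D_{k-1}\ge0$ for every positive
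$k\in J\cup\{t\}$. Then $D_i\ge-2$ by (\ref{Ineq2}).
\cqfd

\subsection{Carrying out the induction}

For $-1\le j<t$, let $G_j=G^{P_j}_{A_j,B_j}$ if $\zeta(j+1)$ is even, and
$G_j=G^{P_j}_{B_j,A_j}$ if $\zeta(j+1)$ is odd. Introduce one more integer
$m_{-1}$, and use (\ref{tauEq}) to define $\tau_0$. For $0\le j<t$, put
\[
\Omega_j=q^{\frac14d_j^2-\frac12w_jm_j
+\frac14(-1)^{\zeta(j)}\alpha_j(\Delta^L_j+\Delta^R_j)}\gm{\tau_j}{m_j},
\]
regarded as a function of $m_{j-1}$, $m_j$ and $m_{j+1}$.

\begin{lemma}\label{StepLem}
For $0\le j<t$, $m_{j-1}\in\Z$ and $m_j\ge0$,
\[
G_{j-1}(m_{j-1},m_j)=\sum_{m_{j+1}\ge0}\Omega_j\,G_j(m_j,m_{j+1}).
\]
\end{lemma}

\Proof By (\ref{Chain}), two applications of Lemma \ref{ShiftLem} replace the
subscripts $A_{j-1}$ and $B_{j-1}$ by $M_jA_j$ and $M_jB_j$, and replace
$m_{j-1}$ by $m_{j-1}+u_j$. The value of $\alpha$ in that lemma is
$(-1)^{\zeta(j)}\alpha_j$, by Lemma \ref{GammaLem}, and the second subscript is
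the one whose shift has $u=w_j$. This accounts for the last two terms in the
exponent of $\Omega_j$. Corollary \ref{BurgeCor} now removes $M_j$. It supplies
the rest of $\Omega_j$, and exchanges the subscripts exactly when $j\in J$.
\cqfd

\noindent{\it Proof of Theorem \ref{Thm2}: }
By Lemma \ref{SeedLem},
$G_{t-1}(m_{t-1},m_t)=\delta_{m_t,0}\,\theta(m_{t-1}\equiv u_t)$. Iterating
Lemma \ref{StepLem} gives
\begin{equation}\label{Double}
G^{(p,p')}_{A_{-1},B_{-1}}(m_{-1},L)=\sum_{m_1,\ldots,m_{t-1}\ge0}
\Omega_0\Omega_1\cdots\Omega_{t-1}\,\theta(m_{t-1}\equiv u_t),
\end{equation}
where $m_0=L$ and $m_t=0$. By Lemma \ref{SupportLem}, the sum may be restricted
to a finite set that is independent of $m_{-1}$.

Add the instances $m_{-1}=\ell$ and $m_{-1}=\ell+1$, and let $\ell\to\infty$.
By (\ref{Limit}) and Lemmas \ref{BoseLem}, \ref{rLem} and \ref{GammaLem}, the
left side tends to $q^{\alpha_0\beta_0/4}\chi^{p,p'}_{a,b,c}(L)/(q)_L$. On the
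right, $\Omega_0$ is replaced by $q^{d_0^2/4}/(q)_L$. By (\ref{Squares}) and
Lemma \ref{GammaLem}, the right side thus tends, term by term, to
$q^{\alpha_0\beta_0/4}F'(L)/(q)_L$.
\cqfd

\subsection{The classical form}

\noindent{\it Proof of Theorem \ref{Thm1}: }
We must evaluate $F'(L)-F(L)$, which is the sum of the terms of $F'(L)$ in
which some $\tau_j$ is negative. By Lemma \ref{SupportLem}, a non-zero term of
this kind requires $\sigma^L,\sigma^R<t_n$, and has $m_i=0$ for $i\ge t_n-1$.
In particular $u_t\equiv m_{t-1}=0$, so $a$ and $b$ have the same type. Since
$\kappa_{t_n}=y_n$ and $\kappa_t=p'-y_n$, these conditions on $a$ and $b$ say
precisely that $a,b<y_n$ or $a,b>p'-y_n$. This settles the third case.

Let $a,b<y_n$, and put $h=t_n-1\ge0$. Every term with $m_i=0$ for all $i\ge h$
has $\tau_{t_n}=-1$. So $F'(L)-F(L)$ is exactly the sum of these terms, and we
examine the corresponding part of (\ref{Double}). Here $A_j=B_j=(0,1)$ and
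$\alpha_j=0$ for $j\ge h$, while $A_{h-1},B_{h-1}\in\{(0,1),(1,1)\}$. For
$j>h$, $u_j$ is even. Consequently, in these terms,
\[
\Omega_h\cdots\Omega_{t-1}\,\theta(m_{t-1}\equiv u_t)
=\theta(m_{h-1}\equiv u_h).
\]
By Lemma \ref{SeedLem}, the product $\delta_{m_h,0}\,\theta(m_{h-1}\equiv u_h)$
is $G^{(1,2)}_{A_{h-1},B_{h-1}}(m_{h-1},m_h)$, with the subscripts in either
order.

Now put $\hat P_{h-1}=(1,2)$ and $\hat P_{j-1}=M_j\hat P_j$ for $0\le j<h$.
Then $\hat P_{-1}=N_{h+1}(1,1)=(z_n,y_n)$. Shifts of type $\T$ do not involve
$P$, so Lemma \ref{StepLem} holds for $j<h$ with $\hat P$ in place of $P$ and
with the same $\Omega_j$. The part of (\ref{Double}) under consideration
therefore sums to $G^{(z_n,y_n)}_{A_{-1},B_{-1}}(m_{-1},L)$. Taking the limit
as before,
\[
F'(L)-F(L)=\Phi^{z_n,y_n}_{a,b;r}(L),
\]
where $r$ is the value (\ref{rDef}) for the $(p,p')$-model.

By (\ref{Nj}), $|py_n-p'z_n|=1$. For $1\le i<y_n$, the number $iz_n/y_n$ is at
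least $1/y_n$ from every integer and differs from $ip/p'$ by less than $1/y_n$.
Thus $\lfloor iz_n/y_n\rfloor=\lfloor ip/p'\rfloor$, and the two models assign
the same value to $r$. (If $c=y_n$, we use Note \ref{ConvNote} and the
description of $r$ in the proof of Lemma \ref{BoseLem}.) Hence
$F'(L)-F(L)=\chi^{z_n,y_n}_{a,b,c}(L)$, and Theorem \ref{Thm2} gives the first
case.

Finally, let $a,b>p'-y_n$, and replace $(a,b,c)$ by $(p'-a,p'-b,p'-c)$. For
$j<t$, this fixes $u^L_j$ and $u^R_j$, and changes the signs of $\Delta^L_j$,
$\Delta^R_j$ and $B_j-A_j$. It also fixes the parity of $u_t$. By Lemma
\ref{GammaLem} it fixes $\gamma$, and so it fixes $F(L)$ and $F'(L)$. The
second case now follows from the first.
\cqfd

\end{document}
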